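\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ldep}{(\mathbf{ldep})}
\newcommand{\rdep}{(\mathbf{rdep})}
\newcommand{\uac}{(\mathbf{UAC})}
\newcommand{\ubc}{(\mathbf{UBC})}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lten}{\otimes^{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\underline{x}}

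\begin{document}

\title[Depth of tensor products via modules of finite length]{Depth of tensor products over Cohen-Macaulay rings via modules of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kimura, Lyle and Soto Levins proved that one half of the derived depth formula, called derived $\ldep$, holds over a Cohen-Macaulay local ring of dimension $d$ exactly when the Auslander bound of the ring is $d$, and they gave several further characterizations. We give a short proof of their whole theorem. We track the amount by which the depth formula fails and reduce every condition to a bound on $\Tor$ of modules of finite length. The argument uses one Koszul complex, dimension shifting and Matlis duality, and it never changes the ring. The same lemmas prove the companion theorem on $\rdep$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and write $\codepth M=\depth R-\depth M$. Nonzero finitely generated modules $M$ and $N$ satisfy the \emph{depth formula} if
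\[\codepth(M\otimes_R N)=\codepth M+\codepth N.\]
Auslander \cite{Au61} proved this for $\Tor$-independent modules, one of which has finite projective dimension. Huneke-Wiegand \cite{HW94} proved it for all $\Tor$-independent modules over a complete intersection. Christensen-Jorgensen \cite{CJ15} proved it, along with a version for complexes, over the AB rings of \cite{HJ03}. These are the Gorenstein rings satisfying the uniform Auslander condition $\uac$. Kimura-Lyle-Otake-Takahashi \cite{KLOT23} showed that no other Gorenstein ring of positive dimension has this property.

For Cohen-Macaulay (CM) rings, Kimura-Lyle-Soto Levins \cite{KLS25} separated the formula into the inequality $\le$, called $\ldep$, and the inequality $\ge$, called $\rdep$. The purpose of this paper is to give a short proof of their main theorem. Below, $q_R(M,N)$ and $b_R(M,N)$ are the suprema of the degrees in which $\Tor^R(M,N)$ and $\Ext_R(M,N)$ are nonzero, and MCM means maximal Cohen-Macaulay. The remaining terms are defined in Section \ref{background}.

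\begin{theorem}[{\cite[Theorem 1.1]{KLS25}}]\label{ldepthm}
For a CM local ring $R$ of dimension $d$, consider these statements.
\begin{enumerate}
\item[$(1)$] Derived $\ldep$ holds.
\item[$(2)$] Derived $\ldep$ for modules holds.
\item[$(3)$] The complex $\Omega^dA\lten\Omega^dB$ is MCM whenever $A$ and $B$ are modules of finite length with $q_R(\Omega^dA,\Omega^dB)<\infty$.
\item[$(4)$] Any MCM modules $M,N$ with $q_R(M,N)<\infty$ have $q_R(M,N)=0$ and an MCM tensor product.
\item[$(5)$] Any modules $M,N$ with $b_R(M,N)<\infty$ have $b_R(M,N)\le\codepth M$.
\item[$(6)$] $\uac$ holds, and the Auslander bound $b_R$ equals $d$.
\item[$(7)$] Any MCM modules $M,N$ with $b_R(M,N)<\infty$ have $b_R(M,N)=0$.
\item[$(8)$] $\ldep$ holds.
\end{enumerate}
Statements $(1)$--$(6)$ are equivalent, and they imply $(7)$ and $(8)$. They follow from $(7)$ if $R$ has a canonical module, and from $(8)$ if $d>0$.
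\end{theorem}

The proof in \cite{KLS25} passes to the completion. It uses local duality, MCM approximations, and a comparison of $\Ext$ with $\Tor$ built on Auslander transposes. We need none of these. We consider the \emph{defect}
\[\delta(X,Y)=\codepth(X\lten Y)-\codepth X-\codepth Y.\]
It is unchanged by tensoring either argument with a Koszul complex, and its positive part is unchanged by passing to the first MCM syzygy. These two operations turn any failure of derived $\ldep$ into a failure of the following condition.
\begin{enumerate}
\item[$(0)$] \emph{Any modules $A,B$ of finite length with $q_R(A,B)<\infty$ have $q_R(A,B)\le d$.}
\end{enumerate}
In finite length, Matlis duality exchanges $\Tor$ and $\Ext$, so the Auslander bound enters at once. A canonical module is used only where the theorem assumes one. The argument also shows that $b_R-d$ is the supremum of the finite defects (Corollary \ref{bound}).

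Passing to the syzygy one step earlier gives the companion theorem. Its original proof involves an induction on nonfree loci and a change of rings.

\begin{theorem}[{\cite[Theorem 1.2]{KLS25}}]\label{rdepthm}
For a CM local ring $R$ of dimension $d$, consider these statements.
\begin{enumerate}
\item[$(1)$] Derived $\rdep$ holds.
\item[$(2)$] Derived $\rdep$ for modules holds.
\item[$(3)$] $\rdep$ holds.
\item[$(4)$] $\rdep$ holds for pairs of modules that are locally free of constant rank on the punctured spectrum.
\item[$(5)$] A module $M$ is MCM if $q_R(M,N)<\infty$ and $M\lten N$ is an MCM complex for some module $N$.
\item[$(6)$] A module $M$ is MCM if $q_R(M,N)=0$ and $M\otimes N$ is MCM for some MCM module $N$.
\item[$(7)$] $\ubc$ holds.
\item[$(8)$] A module $M$ is MCM if $b_R(M,N)=0$ for some MCM module $N$.
\end{enumerate}
One has $(1)\Rightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)\Rightarrow(5)\Rightarrow(6)$ and $(3)\Rightarrow(7)\Rightarrow(8)$. Moreover, $(2)\Rightarrow(1)$ when $d>0$, and $(6)\Leftrightarrow(8)$ when $R$ has a canonical module.
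\end{theorem}

The individual tools are familiar. Truncated resolutions, Koszul complexes and MCM syzygies all occur in \cite[Section 3]{KLS25}, and our Lemma \ref{syzygy} sharpens the reductions in Proposition 3.4 and Theorem 3.14 there. Embedding a finite length $\Tor$ module into a tensor product, as in our proof of $(8)\Rightarrow(0)$, is an idea of Auslander \cite{Au61} that is also used in \cite{KLS25}. Christensen-Holm \cite[Proposition 2.5]{CH12} showed, using completion and MCM approximations, that $\uac$ can be tested in finite length; the use of Nakayama's lemma in Lemma \ref{ext} appears in their proof. Ferraro-Lyle \cite[Section 4]{FL26} use Matlis duality to convert depth formulas into formulas for $\RHom$. Our contribution is to organize the proof around $\delta$ and condition $(0)$, so that these tools suffice. No result of the papers just mentioned is assumed.

Section \ref{background} fixes notation and states the standard facts we quote. Section \ref{prelim} contains four lemmas. Theorems \ref{ldepthm} and \ref{rdepthm} are proved in Sections \ref{ldepsection} and \ref{rdepsection}, and Section \ref{questions} records two questions.

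\section{Background and Notation}\label{background}

From now on $(R,\m,k)$ is a CM local ring of dimension $d$, and tensor products are over $R$. Modules are finitely generated, apart from the injective hull $E$ of $k$. Complexes are graded homologically and have finitely generated homology modules. For a complex $X$, the words \emph{nonzero} and \emph{bounded} and the symbols $\sup X$ and $\inf X$ refer to $H(X)$. In the conditions of Section 1 and in the definitions below, all modules and complexes are understood to be nonzero.

A bounded complex $X$ has a minimal free resolution $F$, with each $F_i$ of finite rank and $F_i=0$ for $i\ll0$. We set $\Omega^nX=\coker(F_{n+1}\to F_n)$, which for a module is the usual $n$th syzygy. For any complex $X$ we set
\[\depth X=\inf\{i\mid H^i_\m(X)\ne0\},\qquad \codepth X=d-\depth X.\]
Following \cite{IMSW21}, $X$ is an \emph{MCM complex} if $H(X)$ is finitely generated, the natural map $H_0(X)\to H_0(k\lten X)$ is nonzero, and $H^i_\m(X)=0$ for $i\neq d$. We use only that an MCM module is an MCM complex, and that an MCM complex has codepth at most $0$.

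\begin{defn}
For modules $M$ and $N$, put
\[q_R(M,N)=\sup\{i\mid\Tor_i^R(M,N)\ne0\},\qquad b_R(M,N)=\sup\{i\mid\Ext^i_R(M,N)\ne0\}.\]
Both are nonnegative; for the second, see \cite[Proposition 1.2.10]{BH93}. The \emph{Auslander bound} $b_R$ is the supremum of the finite values of $b_R(M,N)$, and $\uac$ means that $b_R<\infty$. The condition $\ubc$ means that $b_R(M,N)\ge\codepth M$ whenever $b_R(M,N)<\infty$.
\end{defn}

\begin{defn}
The \emph{defect} of bounded complexes $X$ and $Y$ is
\[\delta(X,Y)=\codepth(X\lten Y)-\codepth X-\codepth Y.\]
It is symmetric in $X$ and $Y$. The inequality $\delta(X,Y)\le0$ is called
\begin{itemize}
\item \emph{derived $\ldep$}, when imposed on all bounded $X,Y$ with $X\lten Y$ bounded;
\item \emph{derived $\ldep$ for modules}, when imposed on all modules with $q_R(X,Y)<\infty$;
\item $\ldep$, when imposed on all modules with $q_R(X,Y)=0$.
\end{itemize}
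The three $\rdep$ conditions are obtained by using $\delta(X,Y)\ge0$ instead.
\end{defn}

Fix a system of parameters $\x=x_1,\dots,x_d$, and let $K$ be its Koszul complex, so that $K=R$ if $d=0$. If $M$ is MCM, then $K\otimes M\simeq M/\x M$. We quote three standard facts.

\smallskip
\noindent\emph{Depth sensitivity} \cite[Theorem I]{FI03}. For every complex $X$,
\begin{equation}\label{sens}
\codepth X=\sup(K\otimes X).
\end{equation}

\noindent\emph{Matlis duality} \cite[Section 3.2]{BH93}. The functor $(-)^\vee=\Hom_R(-,E)$ is exact and faithful, and it is a duality on modules of finite length. Hence $\sup X^\vee=-\inf X$, and $X\simeq X^{\vee\vee}$ if $H(X)$ has finite length. Adjunction gives $(X\lten Y)^\vee\simeq\RHom_R(X,Y^\vee)$.

\smallskip
\noindent\emph{Canonical duality} \cite[3.3.3, 3.3.4, 3.3.10]{BH93}. If $R$ has a canonical module $\omega$, then $(-)^\dagger=\Hom_R(-,\omega)$ is a duality on MCM modules. For such a module $N$,
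\begin{equation}\label{canon}
N^\dagger/\x N^\dagger\cong\Hom_R(N/\x N,\omega/\x\omega)\cong(N/\x N)^\vee.
\end{equation}

\section{Preliminary Results}\label{prelim}

We start with the effect of $K$ on homology.

\begin{lem}\label{koszul}
Let $X$ be a nonzero complex.
\begin{enumerate}
\item[$(1)$] Each $H_i(K\otimes X)$ has finite length, and $\inf(K\otimes X)=\inf X$.
\item[$(2)$] One has $\sup X\le\codepth X\le\sup X+d$. Equality holds on the right if $\sup X=\infty$ or if $H_{\sup X}(X)$ has finite length.
\end{enumerate}
\end{lem}

\begin{proof}
Each $H_i(K\otimes X)$ is finitely generated and killed by $\x$, so it has finite length. For a single element $x\in\m$ there are exact sequences
\[0\to H_i(X)/xH_i(X)\to H_i(K(x)\otimes X)\to(0:_{H_{i-1}(X)}x)\to0.\]
The left term is nonzero whenever $H_i(X)$ is, by Nakayama's lemma. The right term is nonzero of finite length whenever $H_{i-1}(X)$ is. Thus tensoring with $K(x)$ preserves $\inf$ and raises $\sup$ by $0$ or $1$. If the top homology has finite length, it raises $\sup$ by $1$, and the new top homology again has finite length. Apply this to $x_1,\dots,x_d$ in turn and use \eqref{sens}.
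\end{proof}

If $X$ and $Y$ are nonzero and bounded, then $X\lten Y$ is bounded below, and it is nonzero by Nakayama's lemma. So Lemma \ref{koszul} shows that $\delta(X,Y)\in\mathbb Z\cup\{\infty\}$, and that \emph{$\delta(X,Y)$ is finite exactly when $X\lten Y$ is bounded}. The identities below allow the value $\infty$, so they also keep track of boundedness.

For nonzero modules, the lemma gives $\codepth(M\lten N)\ge q_R(M,N)\ge0$. Therefore
\begin{equation}\label{mcm}
\begin{aligned}
\codepth(M\lten N)\le0&\iff q_R(M,N)=0\text{ and }M\otimes N\text{ is MCM}\\
&\iff M\lten N\text{ is an MCM complex.}
\end{aligned}
\end{equation}

\begin{lem}\label{defect}
Let $X$ and $Y$ be nonzero bounded complexes.
\begin{enumerate}
\item[$(1)$] $\delta(X,K\otimes Y)=\delta(X,Y)$.
\item[$(2)$] If $H(Y)$ has finite length, then $\delta(X,Y)=\sup(X\lten Y)-\sup Y-\codepth X$. In particular, $\delta(A,B)=q_R(A,B)-d$ for nonzero modules $A,B$ of finite length.
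\end{enumerate}
\end{lem}

\begin{proof}
For $Z=Y$ and for $Z=X\lten Y$, Lemma \ref{koszul} and \eqref{sens} give
\[\codepth(K\otimes Z)=\sup(K\otimes Z)+d=\codepth Z+d.\]
This proves $(1)$. In $(2)$, both choices of $Z$ have homology modules of finite length, so $\codepth Z=\sup Z+d$ for both.
\end{proof}

The next lemma is dimension shifting, carried out after tensoring with $K$.

\begin{lem}\label{syzygy}
Let $X$ and $Y$ be nonzero bounded complexes. Let $n$ be an integer with $\sup X\le n\le\codepth X$, and put $M=\Omega^nX$ and $c=\codepth X-n$. Then $M$ is a nonzero module of codepth $c$, and
\[\max\{\delta(X,Y),-c\}=\max\{\delta(M,Y),-c\}.\]
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $X$. Since $n\ge\sup X$, the quotient $F_{\ge n}=F/F_{<n}$ is a free resolution of $M$, shifted to start in degree $n$. Put $w=\codepth Y=\sup(K\otimes Y)$. As $F_{<n}$ is a finite free complex in degrees below $n$, the complex $F_{<n}\otimes K\otimes Y$ has no homology in degrees $\ge n+w$. Tensoring $0\to F_{<n}\to F\to F_{\ge n}\to0$ with $K\otimes Y$ therefore gives maps
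\[H_{n+i}(K\otimes X\lten Y)\longrightarrow H_i(K\otimes M\lten Y)\]
that are injective for $i=w$ and bijective for $i>w$.

In the special case $Y=R$ we have $w=0$, and the top nonzero module on the left occurs at $i=c\ge0$. Hence $M\neq0$ and $\codepth M=c$. For general $Y$, the bijections and \eqref{sens} give
\[\max\{\codepth(X\lten Y)-n,\;w\}=\max\{\codepth(M\lten Y),\;w\}.\]
Subtract $c+w$ from both sides.
\end{proof}

Finally, we express $b_R(M,N)$ as a defect.

\begin{lem}\label{ext}
Let $M$ and $N$ be nonzero modules.
\begin{enumerate}
\item[$(1)$] $b_R(M,N)-\codepth M=\delta(M,(K\otimes N)^\vee)$.
\item[$(2)$] If $R$ has a canonical module and $N$ is MCM, then $b_R(M,N^\dagger)=\codepth(M\lten N)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Put $Y=(K\otimes N)^\vee$. By Lemma \ref{koszul}(1), $H(Y)$ has finite length and $\sup Y=0$. Since $Y^\vee\simeq K\otimes N$ and $K$ is a finite free complex,
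\[(M\lten Y)^\vee\simeq\RHom_R(M,K\otimes N)\simeq K\otimes\RHom_R(M,N).\]
By Lemma \ref{koszul}(1) again, $\sup(M\lten Y)=-\inf\RHom_R(M,N)=b_R(M,N)$. Now apply Lemma \ref{defect}(2).

$(2)$ By \eqref{canon} we have $(K\otimes N^\dagger)^\vee\simeq K\otimes N$. So $(1)$ and Lemma \ref{defect}(1) give $b_R(M,N^\dagger)-\codepth M=\delta(M,N)$, and $\codepth N=0$.
\end{proof}

\section{The $\ldep$ and Derived $\ldep$ Conditions}\label{ldepsection}

We now prove Theorem \ref{ldepthm}, with condition $(0)$ of the introduction added to the list of equivalent statements.

\begin{proof}[Proof of Theorem \ref{ldepthm}]
Call a pair of nonzero bounded complexes \emph{bad} if $0<\delta(X,Y)<\infty$. By the definitions, \eqref{mcm} and Lemma \ref{defect}(2), each of the following conditions says that there is no bad pair of the indicated kind:
\begin{center}
\begin{tabular}{cl}
$(1)$&pairs of complexes;\\
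$(2)$&pairs of modules;\\
$(4)$&pairs of MCM modules;\\
$(3)$&pairs $(\Omega^dA,\Omega^dB)$ with $A,B$ of finite length;\\
$(0)$&pairs of modules of finite length.
\end{tabular}
\end{center}
Here we use Lemma \ref{syzygy} with $c=0$. Applied to each argument in turn, it shows that $M=\Omega^{\codepth X}X$ and $N=\Omega^{\codepth Y}Y$ are MCM modules, and that
\begin{equation}\label{bad}
(X,Y)\text{ is bad}\iff(M,N)\text{ is bad,}\qquad\text{in which case }\delta(X,Y)=\delta(M,N).
\end{equation}

$(1)\Rightarrow(2)\Rightarrow(4)\Rightarrow(3)$: Each class of pairs contains the next.

$(3)\Rightarrow(0)$: A nonzero module of finite length has codepth $d$, so this follows from \eqref{bad}.

$(0)\Rightarrow(1)$: A bad pair $(X,Y)$ yields a bad pair $(M,N)$ of MCM modules by \eqref{bad}. By Lemma \ref{defect}(1), the pair $(K\otimes M,K\otimes N)\simeq(M/\x M,N/\x N)$ has the same defect. It is thus a bad pair of modules of finite length.

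$(1)\Rightarrow(5)$: This is immediate from Lemma \ref{ext}(1).

$(5)\Rightarrow(6)$: Nonzero modules have codepth at most $d$, and $b_R(R/\x R,R)=d$.

$(6)\Rightarrow(0)$: For $A,B$ of finite length we have $\Tor_i^R(A,B)^\vee\cong\Ext^i_R(A,B^\vee)$, so $q_R(A,B)=b_R(A,B^\vee)$.

Thus $(0)$--$(6)$ are equivalent. They imply $(7)$ and $(8)$, which are special cases of $(5)$ and $(2)$. Two converses remain.

$(7)\Rightarrow(4)$ when $R$ has a canonical module: For MCM modules $M$ and $N$, Lemma \ref{ext}(2) gives $\delta(M,N)=b_R(M,N^\dagger)$. As $N^\dagger$ is MCM, $(7)$ says that this number is $0$ or $\infty$.

$(8)\Rightarrow(0)$ when $d>0$: Suppose that $A,B$ have finite length and that $q_R(A,B)=d+r$ with $0<r<\infty$. Put $M=\Omega^rA$ and $N=\Omega^dB$. Then $N$ is MCM, and dimension shifting gives $q_R(A,N)=r$ and $\Tor_{>0}^R(M,N)=0$. Tensoring the exact sequence $0\to M\to F_{r-1}\to\Omega^{r-1}A\to0$, where $F_{r-1}$ is free, with $N$ gives an embedding
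\[0\ne\Tor^R_r(A,N)\hookrightarrow M\otimes N.\]
This $\Tor$ module has finite length, so $\codepth(M\otimes N)=d$. On the other hand, $M$ is a nonzero submodule of a free module and $d>0$, so $\codepth M<d$. Hence $\delta(M,N)>0$, contrary to $\ldep$.
\end{proof}

The same steps determine the Auslander bound even when these conditions fail.

\begin{cor}\label{bound}
The supremum $D$ of the finite values of $\delta(X,Y)$, over all nonzero bounded complexes $X$ and $Y$, equals $b_R-d$.
\end{cor}

\begin{proof}
Lemma \ref{ext}(1) gives $b_R\le D+d$. Conversely, if $(X,Y)$ is bad, the proof of $(0)\Rightarrow(1)$ gives modules $A,B$ of finite length with the same defect. Then $\delta(X,Y)=b_R(A,B^\vee)-d\le b_R-d$. Since also $b_R-d\ge0$, we get $D\le b_R-d$.
\end{proof}

\section{The $\rdep$ and Derived $\rdep$ Conditions}\label{rdepsection}

A negative defect is preserved by Lemma \ref{syzygy} with $c=1$, and this is the main point of the next proof. Condition numbers now refer to Theorem \ref{rdepthm}.

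\begin{proof}[Proof of Theorem \ref{rdepthm}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ and $(7)\Rightarrow(8)$ follow from the definitions. Since nonzero modules have nonnegative codepth, \eqref{mcm} gives $(2)\Rightarrow(5)\Rightarrow(6)$. Lemma \ref{ext}(1) gives $(1)\Rightarrow(7)$. If $R$ has a canonical module, then by Lemma \ref{ext}(2) and \eqref{mcm} the hypothesis of $(6)$ on $(M,N)$ is the hypothesis of $(8)$ on $(M,N^\dagger)$. Every MCM module has the form $N^\dagger$ with $N$ MCM, so $(6)\Leftrightarrow(8)$.

If $d=0$, every nonzero module has codepth $0$, so $(2)$ and $(7)$ hold unconditionally. It therefore remains only to prove $(4)\Rightarrow(1)$ when $d>0$.

Suppose that $\delta(X,Y)<0$. By Lemma \ref{defect}(1), we may assume that $H(X)$ and $H(Y)$ have finite length. Then $n=\codepth X-1=\sup X+d-1$ is at least $\sup X$, and likewise for $Y$. By Lemma \ref{syzygy}, applied twice, the modules $M=\Omega^{n}X$ and $N=\Omega^{\codepth Y-1}Y$ have codepth $1$ and satisfy $\delta(M,N)<0$. That is,
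\[\codepth(M\lten N)\le1.\]
Let $F$ be the minimal free resolution of $X$. For a prime $\p\ne\m$, the complex $F_\p$ is exact and bounded below, hence split. So $M_\p$ is free of rank $\sum_{i<n}(-1)^{n-1-i}\rank F_i$, which does not depend on $\p$. The same reasoning applies to $N$.

By Lemma \ref{koszul}, $q=q_R(M,N)$ is finite. If $q>0$, then $\Tor_q^R(M,N)$ has finite length, and the same lemma gives $\codepth(M\lten N)=q+d\ge2$, which is false. Hence $q=0$, and the pair $(M,N)$ violates $(4)$.
\end{proof}

\section{Questions}\label{questions}

In Theorem \ref{ldepthm}, the canonical module served only to produce the MCM module $N^\dagger$. Our argument does not settle the following; compare \cite[Section 7]{KLS25}.

\begin{quest}
Does condition $(7)$ of Theorem \ref{ldepthm} imply condition $(0)$ when $R$ has no canonical module?
\end{quest}

By Corollary \ref{bound}, $\uac$ says that the finite defects are bounded above, while derived $\ldep$ says that they are bounded above by $0$. These are equivalent for Gorenstein rings, since an AB ring has $b_R=d$ \cite{HJ03}.

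\begin{quest}
Can the supremum of the finite defects over a CM local ring be finite and positive?
\end{quest}

\end{document}
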